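\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Bk}{\mathfrak{B}}
\newcommand{\PR}{\mathit{PR}}

\begin{document}

\title{Quantum Baker Maps as perturbations of a free-fermion kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ermann and Saraceno found numerically that the eigenstates of quantum baker maps are well
described by those of a simple ``essential'' kernel. For antiperiodic maps on qubits we
construct a new kernel that retains the leading part of the diffraction and can still be
diagonalized analytically, because it is a system of free fermions. One of the Schack--Caves
maps coincides with it and is thereby solved. We obtain the exact semiclassical limit of the
fidelity of both kernels. It decays roughly as $0.90^t$ for the essential kernel and as
$0.975^t$, four times more slowly, for the new one. An explicit change of frame makes the
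remaining perturbation vanish in this limit. It gives an orthonormal basis in which typical
eigenstates of the Balazs--Voros--Saraceno map in dimension $D$ have participation ratio
$O(D/\log D)$.
\end{abstract}

\maketitle

\section{Introduction}

An eigenstate of a chaotic quantum map looks like a random vector in almost any basis that can
be written down. Its participation ratio is then a large fraction of the dimension $D$. A better
basis must contain part of the dynamics, and the question is how much can be built in while
keeping the basis explicit. For the baker's map \cite{voros,saraceno}, Lakshminarayan and
Meenakshisundaram obtained large reductions with the Walsh--Hadamard and shift bases
\cite{laksh}. Ermann and Saraceno \cite{ES} then wrote a family of quantizations, extending that
of Schack and Caves \cite{SC}, as a diffraction kernel times an ``essential'' baker's map. In the
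eigenbasis of the latter they computed an average participation ratio of about $15$ at $D=500$.
For $D=2^N$ the essential map is the Walsh quantization. Its eigenstates are explicit, but it has
at most $4N$ distinct eigenvalues \cite{scottcaves,ES}.

A comparable or somewhat larger reduction was later found numerically with scar functions
\cite{ES2}. These form an overcomplete, nonorthogonal set obtained by propagating with the map
itself. Rigorous work has dealt with quantum ergodicity and spectral projectors for the Fourier
quantization \cite{DNW,shou} and, separately, with eigenstates of the Walsh one \cite{AN,shou2},
which is still the usual solvable reference \cite{ermann26}. To our knowledge no other member of
the family has been solved, and the accuracy of the essential basis has only been studied
numerically.

In this paper we improve the approximation of Ref.~\cite{ES} for antiperiodic maps on qubits, and
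prove how accurate it is. We show that the strongest diffractive coupling can be added to the
essential map without losing solvability. The resulting \emph{Ising kernel} has the spectrum
(\ref{eq:spectrum}) and the eigenstates (\ref{eq:states}), and for large blocks of qubits it has
no degeneracies. Its limiting fidelity, Eq.~(\ref{eq:f}), exceeds that of the essential map at
every time. In its eigenbasis almost all eigenstates of the baker's map have participation ratio
asymptotically below $D/64$. We also show that neither kernel keeps the participation ratio
bounded. Finally we conjugate the kernels by an explicit unitary, and obtain orthonormal bases in
which the participation ratio is a vanishing fraction of $D$, Eq.~(\ref{eq:PRframe}).

Several tools are borrowed. We truncate the Fourier transform as Coppersmith did \cite{copper},
but in spin variables, so that parity is preserved. We diagonalize by the standard fermionic
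method for the Ising model and for matchgate circuits \cite{fermions}. Transfer matrices for the
fidelity of a perturbed baker's map were used, within a semiclassical approximation, in
Ref.~\cite{GVW}. The change of frame adapts the Rokhlin towers of ergodic theory \cite{halmos}.

Section II defines the kernels and controls their iterates. Section III contains the exact
solution and the comparison with the full maps. The longer calculations are in the appendices.

\section{Baker's map quantizations}

\subsection{The family on qubits}

We use the antiperiodic Fourier transform
$(F_D)_{kj}=D^{-1/2}e^{-2\pi i(j+1/2)(k+1/2)/D}$. The Balazs--Voros--Saraceno (BVS) map is
$F_D^{-1}(1_2\otimes F_{D/2})$. Unless stated otherwise $D=2^N$. Qubits are numbered from the
least significant one, $j=\sum_a j_a2^{a-1}$, and carry spins $s_a=2j_a-1$. The Pauli matrix
$Z_a$ has eigenvalue $s_a$, $X_a$ flips this spin, and $Y_a=iX_aZ_a$. The parity is
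$R=X_1\cdots X_N$, and the shift $S$ carries qubit $a$ to place $a+1$ modulo $N$.

A member $B$ of the Schack--Caves family is fixed by a block size $m$, with $2\le m\le N$. It
moves qubit $N$ to place $m$, raising qubits $m,\dots,N-1$ by one place, and then applies the BVS
map to qubits $1,\dots,m$. This is the map $B_{N,N-m+1}$ of Ref.~\cite{scottcaves}, and the map
with $D_\alpha=2^{m-1}$ of Ref.~\cite{ES}. The BVS map has $m=N$. The classical baker's map is
recovered whenever $m\to\infty$ \cite{tracy}. All our limits are taken in this sense, uniformly
in $N\ge m$, and $C,c$ denote positive absolute constants.

For a range $r\in\{0,1,\infty\}$ define an operator on qubits $1,\dots,n$ by
\begin{equation}\label{eq:U}
\langle s|U^r_n|\sigma\rangle=2^{-n/2}\exp\Big[\frac{i\pi}{4}\Big(-\sum_a s_a\sigma_a
+\sum_{0<b-a\le r}2^{a-b}s_a\sigma_b\Big)\Big].
\end{equation}
It commutes with $R$. For one qubit it is $u=e^{-i\pi/4}e^{i\pi X/4}$. In Appendix \ref{app:F} we
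check that $F_{2^n}^{-1}=iU_n^\infty\,\mathrm{Rev}_n$, where $\mathrm{Rev}_n$ reverses the order
of the $n$ qubits. The product $\mathrm{Rev}_m\mathrm{Rev}_{m-1}$ is the cyclic shift of the
block. Together with the initial move it makes up $S$, so that
\begin{equation}\label{eq:B}
B=U^\infty_m\,S\,(U^\infty_{m-1})^{-1}.
\end{equation}

\subsection{The Ising kernel}

Shortening the range in Eq.~(\ref{eq:B}) gives the maps
\begin{equation}\label{eq:kernels}
\Bk_r=U^r_m\,S\,(U^r_{m-1})^{-1},\qquad \Bk_\infty=B .
\end{equation}
Here $\Bk_0=u_1S$ is the essential baker's map of Ref.~\cite{ES}. We call $\Bk_1$ the Ising
kernel. For $m=2$ nothing is truncated and $\Bk_1=B$.

Splitting the sums in Eq.~(\ref{eq:U}) after qubit $t$ gives $U^r_{t+\ell}=U'\,\Theta\,U^r_t$.
The operator $U'=S^tU^r_\ell S^{-t}$ acts on qubits $t+1,\dots,t+\ell$, and
$\Theta=\exp(\frac{i\pi}4\sum 2^{a-b}Z_aZ_b)$, with the sum over $a\le t<b\le t+\ell$ and
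$b-a\le r$. By induction every $U^r_n$ is unitary. Moreover
\begin{equation}\label{eq:split}
U^r_{t+\ell}\,S^t\,(U^r_\ell)^{-1}=K^r\,U^r_t\,S^t,\qquad K^r=U'\Theta U'^{-1},
\end{equation}
where
\begin{equation}\label{eq:K}
K^0=1,\qquad K^1=e^{\frac{i\pi}{8}Z_tW_{t+1}},\qquad K^\infty=e^{2\pi i\hat y_tP},
\qquad \hat y_t=\sum_{a\le t}2^{a-t-2}Z_a .
\end{equation}
Here $P=p-\frac12$ is the centered momentum of the block $t+1,\dots,t+\ell$, and
$W_a=U'Z_aU'^{-1}$ with $r=1$. We have $uZu^{-1}=Y$, and conjugation by
$e^{i\pi Z_aZ_{a+1}/8}$ sends $Y_a$ to $(Y_a+X_aZ_{a+1})/\sqrt2$. Hence
\begin{equation}\label{eq:W}
W_a=(Y_a+X_aW_{a+1})/\sqrt2,\qquad W_{t+\ell}=Y_{t+\ell}.
\end{equation}
For $t=1$ and $\ell=m-1$, Eq.~(\ref{eq:split}) is the factorization $B=K^\infty\Bk_0$ of
Ref.~\cite{ES}. For the Ising kernel it reads
\begin{equation}\label{eq:ising}
\Bk_1=\exp\Big(\frac{i\pi}{8}\sum_{b=2}^m w_b\,Z_1X_2\cdots X_{b-1}Y_b\Big)\,\Bk_0 ,
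\end{equation}
with $w_b=2^{-(b-1)/2}$ for $2\le b<m$ and $w_m=2^{-(m-2)/2}$. We set all other $w_b$ to zero, so
that $w$ is a unit vector.

\subsection{Iterated maps}

Let $\tau=D^{-1}\mathrm{Tr}$ and $\|A\|_2^2=\tau(A^\dagger A)$. Lowering the block size from $m$
to $k$ changes $\Bk_r$ by at most $(k2^{-k})^{1/2}$ in this norm (Appendix \ref{app:est}). The
product of the maps with block sizes $t+\ell,\dots,\ell+1$ telescopes to the left side of
Eq.~(\ref{eq:split}). This is the relation between the family and the semiquantum maps
\cite{saravoros} noted in Ref.~\cite{ES}. Therefore, for $t,\ell\ge1$ and $t+\ell\le m$,
\begin{equation}\label{eq:iter}
\big\|\Bk_r^t-U^r_{t+\ell}S^t(U^r_\ell)^{-1}\big\|_2\le\epsilon_\ell
\equiv\sum_{k>\ell}(k2^{-k})^{1/2}\le C\sqrt\ell\,2^{-\ell/2}.
\end{equation}

A first consequence concerns the density of levels. Put $J=\lfloor m/5\rfloor$. For
$1\le t\le J$, $\Bk_r^t$ is within $\epsilon_J$ of $AS^t$, with $A$ a unitary on the first $2J$
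qubits. Every cycle of the permutation $S^t$ meets these qubits. Tracing $S^t$ or $RS^t$ over the
other qubits thus leaves a unitary, and
\begin{equation}\label{eq:traces}
|\tau(\Bk_r^t)|,\ |\tau(R\,\Bk_r^t)|\le\epsilon_J+2^{2J-N},\qquad 1\le t\le J.
\end{equation}
So the eigenphases become uniformly distributed in each parity sector. Summing
Eq.~(\ref{eq:traces}) against the Fej\'er kernel of order $J$ also shows that an arc of length
$\delta\ge1/m$ contains at most $C\delta D$ of them.

\section{Spectral properties}

\subsection{Spectrum and eigenstates of the Ising kernel}

Fix a parity $\varrho=\pm1$ and introduce the Jordan--Wigner operators
\begin{equation}
\gamma_a=X_1\cdots X_{a-1}Y_a,\qquad \gamma_{N+a}=\varrho\,X_1\cdots X_{a-1}Z_a,
\qquad 1\le a\le N .
\end{equation}
They are Hermitian and satisfy $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. For $v\in\mathbb C^{2N}$ we
write $\gamma(v)=\sum_av_a\gamma_a$.

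The state $|\Omega\rangle$ with all $X_a=1$ is the vacuum of the fermions
$c_a^\dagger=(\varrho\gamma_{N+a}+i\gamma_a)/2$. For $a_1<\dots<a_n$ the state
$c^\dagger_{a_1}\cdots c^\dagger_{a_n}|\Omega\rangle=Z_{a_1}\cdots Z_{a_n}|\Omega\rangle$ has
parity $(-1)^n$. The map $\Bk_0$ raises each index by one, except that $Z_N$ becomes $-iZ_1$.
Moving the corresponding fermion to the front costs a sign $(-1)^{n-1}$. On the sector
$R=\varrho$, therefore, $\Bk_0$ agrees with the unitary $\mathcal U_0$ that fixes
$|\Omega\rangle$ and sends $c_a^\dagger\to c_{a+1}^\dagger$ and
$c_N^\dagger\to i\varrho c_1^\dagger$. Equivalently
$\mathcal U_0\gamma(v)\mathcal U_0^{-1}=\gamma(O_0v)$, where $O_0$ acts on the unit vectors of
$\mathbb C^{2N}$ by $e_a\to e_{a+1}$ and $e_{2N}\to-e_1$.

The exponential in Eq.~(\ref{eq:ising}) equals $\exp[-\frac\pi8\gamma_1\gamma(w)]$. Its exponent
is quadratic in the fermions, and this is why the kernel is solvable. On the sector $R=\varrho$
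the Ising kernel agrees with $\mathcal U=\exp[-\frac\pi8\gamma_1\gamma(w)]\,\mathcal U_0$, and
\begin{equation}\label{eq:O}
\mathcal U\gamma(v)\mathcal U^{-1}=\gamma(Ov),\qquad O=\mathcal R\,O_0 ,
\end{equation}
where $\mathcal R$ rotates $e_1$ towards $w$ by $\pi/4$. The real orthogonal matrix $O$ does not
depend on $\varrho$. In Appendix \ref{app:one} we find $\det(z-O)=z^{2N}Q(1/z)+Q(z)$, with
\begin{equation}\label{eq:Q}
Q(z)=\sum_{d=0}^{m-1}2^{-d/2}z^d-(3-2\sqrt2)\,2^{1-m}\sum_{d=1}^{m-2}2^{d/2}z^d .
\end{equation}
We also show there that the eigenvalues of $O$ are simple. They are $e^{\pm i\theta_k}$, where
$0<\theta_1<\dots<\theta_N<\pi$ are the solutions of
\begin{equation}\label{eq:quant}
\mathrm{Re}\,\big[e^{-iN\theta}Q(e^{i\theta})\big]=0 .
\end{equation}
The eigenvector for $z=e^{i\theta_k}$ has components
\begin{equation}\label{eq:v}
v^{(k)}_b\propto z^{-b}\Big[z^{2N}+\xi\sum_aw_az^{a-1}
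+\xi\,(z^{2N}-1)\sum_{a\le b}w_az^{a-1}\Big],\qquad \xi=\tan\frac\pi8 .
\end{equation}

With $v^{(k)}$ normalized, the operators $d_k^\dagger=\gamma(v^{(k)})/\sqrt2$ are canonical
fermions and $\mathcal Ud_k^\dagger\mathcal U^{-1}=e^{i\theta_k}d_k^\dagger$. Put
$\mathcal N_k=2d_k^\dagger d_k-1$. An operator that commutes with all the $\gamma_a$ is a scalar,
so
\begin{equation}\label{eq:UR}
\mathcal U=e^{i\Phi}\exp\Big(\frac i2\sum_k\theta_k\mathcal N_k\Big),\qquad
R=\pm\prod_k\mathcal N_k .
\end{equation}

To find $\Phi$ and the sign we reduce the rotation angle to zero along the path of Appendix
\ref{app:one}. The eigenvalues of $O$ stay simple on this path, so everything in
Eq.~(\ref{eq:UR}) varies continuously. The sign is then constant. So is $\Phi$, because
$\gamma_1\gamma(w)$ is traceless and $e^{iD\Phi}=\det\mathcal U=\det\mathcal U_0$. At zero angle
$\theta_k=\pi(k-\frac12)/N$ and
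\[
d_k^\dagger\propto\sum_{a\le N}e^{-ia\theta_k}X_1\cdots X_{a-1}\,[Y_a+i\varrho(-1)^kZ_a].
\]
Since $Y_a+iZ_a$ annihilates $|\Omega\rangle$, this state has $\mathcal N_k=\varrho(-1)^k$. It
also has $R=1$ and $\mathcal U_0=1$. Hence $R=\prod_k[\varrho(-1)^k\mathcal N_k]$ and
$\Phi=-\varrho(-1)^N\pi/4$. We denote the value of $\varrho(-1)^k\mathcal N_k$ by $\mu_k$ and
keep the states with $R=\varrho$. This completes the solution.

\emph{For all $2\le m\le N$ the Ising kernel has an orthonormal eigenbasis labeled by the strings
$\mu\in\{\pm1\}^N$. The state $|\Psi_\mu\rangle$ has parity $\varrho=\prod_k\mu_k$, and}
\begin{align}
\lambda_\mu&=\exp\Big\{i\varrho\Big[\frac12\sum_{k=1}^N(-1)^k\mu_k\theta_k
-(-1)^N\frac\pi4\Big]\Big\},\label{eq:spectrum}\\
|\Psi_\mu\rangle\langle\Psi_\mu|&=\prod_{k=1}^N\frac{1+\varrho(-1)^k\mu_k\mathcal N_k}{2}.
\label{eq:states}
\end{align}
All $2^N$ levels follow from the $N$ roots of one trigonometric equation. The degeneracy of
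$\Bk_0$, which made the qubit case the least accurate one for eigenvalues in Ref.~\cite{ES}, is
removed: \emph{for $m\ge15$ the $2^N$ eigenvalues (\ref{eq:spectrum}) are distinct}
(Appendix \ref{app:simple}).

For $m=2$ we have solved the Schack--Caves map $B_{N,N-1}$ itself. It is a shift followed by one
two-spin gate, like the screw transfer matrix of Kramers and Wannier \cite{KW}, and
Eq.~(\ref{eq:quant}) becomes
\begin{equation}
\sqrt2\cos N\theta+\cos(N-1)\theta=0 .
\end{equation}
As a check, for $N=2$ Eq.~(\ref{eq:spectrum}) gives $\mathrm{Tr}\,B=\sqrt2e^{-3\pi i/8}$, which is
the trace of the $4\times4$ BVS matrix.

This map is an exception to the statement in Ref.~\cite{ES} that all members other than the
essential one have random matrix statistics. In one parity sector the equation
$\mu+\mu'=\mu''+\mu'''$ has $[6^N+2^{N+1}+(-2)^N]/8$ solutions, as one finds by summing the parity
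constraints over the six allowed patterns at each site. Each solution gives a relation
$\lambda_\mu\lambda_{\mu'}=\lambda_{\mu''}\lambda_{\mu'''}$. The time average of
$|\mathrm{Tr}\,B^t|^4$ in the sector is thus at least $6^N/8$. For the circular ensembles of the
same dimension it is below $4^N/2$.

\subsection{Fidelity}

From now on $r=0$ or $1$. We compare $B$ with a kernel through the echo operator
$E_t=B^t\Bk_r^{-t}$. By Eqs.~(\ref{eq:split}) and (\ref{eq:iter}) it is within $2\epsilon_\ell$ of
\begin{equation}\label{eq:A}
A_{t,\ell}=K^\infty\,U^\infty_t(U^r_t)^{-1}(K^r)^{-1},
\end{equation}
which acts on qubits $1,\dots,t+\ell$. Both diffraction kernels commute with $Z_1,\dots,Z_t$, so
we take the trace at fixed spins $s_1,\dots,s_t$. The eigenvalues of the $\hat y_n$ are then
\begin{equation}
y_0=0,\qquad y_n=\tfrac12y_{n-1}+\tfrac14s_n .
\end{equation}
Summing over $\sigma$ in Eq.~(\ref{eq:U}) gives
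\begin{equation}\label{eq:cos}
\langle s|U^\infty_t(U^r_t)^{-1}|s\rangle
=\prod_{b\le t}\cos\Big(\frac\pi4\sum_{a<b-r}2^{a-b}s_a\Big)
=\prod_{n=1}^{t-1-r}\cos(\alpha_ry_n),\qquad \alpha_r=\frac{\pi}{2^{r+1}} .
\end{equation}

It remains to trace $(K^r)^{-1}K^\infty$ over the upper $\ell$ qubits. We use their momentum
eigenstates, the columns of $U^\infty_\ell$, which are product states. Put
$x_a=\sum_{b\ge a}2^{a-b-2}\sigma_b$, so that $P=x_{t+1}$. Equation (\ref{eq:U}) gives
$\langle Y_a\rangle=\sigma_a\cos\pi x_{a+1}$ and $\langle X_a\rangle=\sigma_a\sin\pi x_{a+1}$.
By Eq.~(\ref{eq:W}), $\langle W_{t+1}\rangle=\mathrm{sgn}(P)\,\omega(P)+O(2^{-\ell/2})$, where
$\omega$ solves
\begin{equation}\label{eq:omega}
\sqrt2\,\omega(x)=\cos\pi x'+|\sin\pi x'|\,\omega(x'),\qquad x'=2|x|-\tfrac12,
\qquad |x|\le\tfrac12 .
\end{equation}
This equation is a contraction in the supremum norm. Its solution is continuous, even and
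nonnegative. As $\ell\to\infty$ the normalized trace is a Riemann sum that tends to $g_r(y_t)$,
with
\begin{equation}
g_0(y)=\frac{\sin\pi y}{\pi y},\qquad
g_1(y)=\cos\frac\pi8\;g_0(y)+\sin\frac\pi8\int_{-1/2}^{1/2}\omega(x)\sin(2\pi|xy|)\,dx .
\end{equation}
In particular $|g_r|\le1$. The number $\tau(A_{t,\ell})$ does not depend on $m$, so by
Eq.~(\ref{eq:iter}) it is within $2\epsilon_\ell$ of its limit. Taking $\ell=m-t$ we obtain the
fidelity.

\emph{For $1\le t<m$ we have $|\tau(B^t\Bk_r^{-t})-f_r(t)|\le4\epsilon_{m-t}$, where}
\begin{equation}\label{eq:f}
f_r(t)=2^{-t}\sum_{s_1,\dots,s_t}g_r(y_t)\prod_{n=1}^{t-1-r}\cos(\alpha_ry_n).
\end{equation}
We set $f_r(0)=1$ and $f_r(-t)=f_r(t)$. The value $f_0(1)=2\sqrt2/\pi\simeq0.9003$ accounts for
the size $0.9$ of the diagonal elements of the diffraction kernel reported in Ref.~\cite{ES}. In
Appendix \ref{app:est} we prove that, for all $t\ge1$,
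\begin{equation}\label{eq:bounds}
0.9\,(0.899)^t\le f_0(t)\le1.1\,(0.906)^t,\qquad
0.92\,(0.974)^t\le f_1(t)\le1.1\,(0.975)^t,\qquad f_1(t)>f_0(t).
\end{equation}
The decay rate drops from about $0.10$ to about $0.026$.

\subsection{Matrix of overlaps}

Let $|\Phi_j\rangle$ and $|\Psi_i\rangle$ be any orthonormal eigenbases of $B$ and $\Bk_r$ with
definite parities, and let $\varphi_j$ and $\vartheta_i$ be their eigenphases. Put
$M_{ij}=|\langle\Psi_i|\Phi_j\rangle|^2$. The participation ratio is
$\PR_j=(\sum_iM_{ij}^2)^{-1}$, and $\langle\PR\rangle$ is its average over $j$. The
\emph{strength function} of $|\Phi_j\rangle$ is the probability measure with mass $M_{ij}$ at
$\varphi_j-\vartheta_i$. Its Fourier coefficients are $\langle\Phi_j|E_t|\Phi_j\rangle$, whose
mean over $j$ is the fidelity.

To treat individual states we average over time, as in proofs of quantum ergodicity \cite{DNW}.
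The operator $T^{-1}\sum_{n=0}^{T-1}B^nE_tB^{-n}$ has the same diagonal elements as $E_t$. Taking
its norm gives
\begin{equation}\label{eq:var}
\frac1D\sum_j|\langle\Phi_j|E_t|\Phi_j\rangle|^2\le
\frac1T\sum_{|n|<T}\Big(1-\frac{|n|}{T}\Big)\Delta(t,n),
\end{equation}
where $\Delta(t,n)=\tau(E_t^\dagger B^nE_tB^{-n})=\tau(\Bk_r^tB^n\Bk_r^{-t}B^{-n})$. Changing the
sign of $t$ or of $n$ conjugates $\Delta$. We need two properties of this function.

First, it factorizes for large $n$. Replace $E_t$ by $A=A_{t,\ell}$, and replace $B^n$ by
$e^{2\pi i\hat y_nP}U^\infty_nS^n$, with total error $O(\epsilon_\ell)$. The operator
$S^nAS^{-n}$ acts above qubit $n$ and commutes with $U^\infty_n$. Deleting the terms
$a\le t+\ell$ from $\hat y_n$ costs $O(2^{t+\ell-n})$. The two factors in the trace then act on
disjoint sets of qubits. Hence, for $t+\ell<n\le m-t-\ell$,
\begin{equation}\label{eq:D1}
\Delta(t,n)=f_r(t)^2+O(\epsilon_\ell+2^{t+\ell-n}).
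\end{equation}

Second, it is small when both times are large. Let $1\le t,n\le J$ and $k=\min(t,n)$. By
Eq.~(\ref{eq:iter}), up to errors $2\epsilon_J$,
\[
B^n\Bk_r^t\simeq U^\infty_{J+t+n}\,\mathcal Y\,S^{t+n},\qquad
\Bk_r^tB^n\simeq U^r_{J+t+n}\,\mathcal Y'\,S^{t+n},
\]
with unitaries $\mathcal Y,\mathcal Y'$ acting above qubit $k$. Splitting after qubit $k$, the
right sides become $\mathcal CU^\infty_kS^{t+n}$ and $\mathcal C'U^r_kS^{t+n}$, where the
unitaries $\mathcal C,\mathcal C'$ commute with $Z_1,\dots,Z_k$. The modulus of their normalized
scalar product is at most the mean of the positive quantity (\ref{eq:cos}) at time $k$. With the
bound on this mean from Appendix \ref{app:est},
\begin{equation}\label{eq:D2}
|\Delta(t,n)|\le C\,(0.975)^{\min(t,n)}+4\epsilon_J .
\end{equation}

Now insert Eq.~(\ref{eq:D1}) in Eq.~(\ref{eq:var}), and let $m$, then $T$, then $\ell$ tend to
infinity. The variance over $j$ of each Fourier coefficient tends to zero. Chebyshev's inequality
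and a diagonal argument in $t$ give the following statement.

\emph{For all but a vanishing fraction of the eigenstates of $B$, the strength function converges
weakly to $\varpi_r(\theta)\,d\theta/2\pi$, with the analytic density}
\begin{equation}\label{eq:ldos}
\varpi_r(\theta)=\sum_{t\in\mathbb Z}f_r(t)\,e^{it\theta}.
\end{equation}

This bounds the participation ratio from above. By the Cauchy--Schwarz inequality,
\[
\Big[\sum_iM_{ij}\varpi_r(\varphi_j-\vartheta_i)\Big]^2\le
\PR_j^{-1}\sum_i\varpi_r(\varphi_j-\vartheta_i)^2 ,
\]
where $i$ runs over the $D/2$ states with the parity of $|\Phi_j\rangle$. The bracket tends to
$\sum_tf_r(t)^2$. By Eq.~(\ref{eq:traces}) the last sum is asymptotic to
$\frac D2\sum_tf_r(t)^2$. For the same eigenstates, therefore,
\begin{equation}\label{eq:PRup}
\PR_j\le\frac{(1+o(1))\,D}{2\sum_tf_r(t)^2}.
\end{equation}
Equation (\ref{eq:bounds}) gives $\sum_tf_1(t)^2>32.2$. \emph{In the Ising basis, as
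$m\to\infty$, almost every eigenstate has $\PR_j<D/64$.} For comparison, the value computed in
Ref.~\cite{ES} for the essential basis at $D=500$ is about $D/33$.

There is also a bound from below. Positivity of the Fej\'er kernel gives
$\PR_j^{-1}\le T^{-1}\sum_{|t|<T}|\langle\Phi_j|E_t|\Phi_j\rangle|^2$. We take $T=J$ and use
Eqs.~(\ref{eq:var}) and (\ref{eq:D2}). The mean of $\PR_j^{-1}$ is at most
$J^{-2}\sum_{|t|,|n|<J}|\Delta(t,n)|\le C/m$. By convexity, for both kernels,
\begin{equation}\label{eq:PRlow}
\langle\PR\rangle\ge c\,m .
\end{equation}
For the BVS map and the essential kernel, Eq.~(\ref{eq:ldos}) and the divergence of
$\langle\PR\rangle$ hold along all even $D$ (Appendix \ref{app:est}). Since the mean of
$\PR_j^{-1}$ tends to zero, the one-to-one pairing of most eigenstates seen in Ref.~\cite{ES} at
$D=30$ and $32$ cannot persist in large dimensions.

\subsection{A change of frame}

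The strength function (\ref{eq:ldos}) has a width that does not shrink with $D$. We now remove
it. Let
\begin{equation}
G_n=U^\infty_n(U^r_n)^{-1}
\end{equation}
be the operator that exchanges the truncated Fourier transform for the exact one on the first $n$
qubits. Equation (\ref{eq:iter}) says that $B^tG_n\simeq G_{n+t}\Bk_r^t$. This would be a
conjugacy if $n$ advanced by itself with the shift. We arrange this by reading $n$ from a feature
of the spin string that the shift carries along.

Let $H_a$ be the largest $l\le J$ such that $s_{a-1}\ne s_a=\dots=s_{a+l-1}$, with $H_a=0$ if
$s_{a-1}=s_a$. It is the length, capped at $J$, of the domain of equal spins that starts at $a$.
Let $a_*$ be the lowest site at which $H_a$ is maximal in the window $2J+2\le a\le3J+1$. (Marking
an extremum in a sliding window is a device known from string matching \cite{winnow}.) Define
\begin{equation}\label{eq:G}
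G|s\rangle=G_{n(s)}|s\rangle,\qquad n(s)=a_*-J-1 .
\end{equation}
We have $J<n(s)\le2J$, and $n(s)$ depends only on spins $2J+1,\dots,4J$, which the $G_n$ do not
touch. So $G=\sum_nG_n\Pi_n$ is unitary, where $\Pi_n$ projects on $n(s)=n$.

For $1\le t\le J$ put $\Pi_n^{(t)}=S^t\Pi_nS^{-t}$. This projector acts above qubit $n+t$, which
gives the identity
\[
\big[U^\infty_{n+t}S^t(U^\infty_n)^{-1}\big]\,G_n\Pi_n
=G_{n+t}\Pi^{(t)}_n\,\big[U^r_{n+t}S^t(U^r_n)^{-1}\big].
\]
Applying Eq.~(\ref{eq:iter}) to both brackets and summing over $n$, we find
\begin{equation}
\|B^tG-G^{(t)}\Bk_r^t\|_2\le2J\epsilon_J,\qquad G^{(t)}=\sum_nG_{n+t}\Pi_n^{(t)} .
\end{equation}
The operator $G^{(t)}$ is given by Eq.~(\ref{eq:G}) with the window moved up by $t$ sites. It
agrees with $G$ on every string for which this move leaves $a_*$ unchanged. For uniformly random
spins a move by one site changes $a_*$ with probability at most $C/J$ (Appendix \ref{app:est}).
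Hence $\|G^{(t)}-G\|_2^2\le4Ct/J$, and
\begin{equation}\label{eq:frame}
\big\|B^t-(G\Bk_rG^{-1})^t\big\|_2^2\le C\,t/m .
\end{equation}
For $t>J$ this bound is trivial. \emph{The baker's map is thus a perturbation of size
$O(m^{-1/2})$ of the solvable map $G\Bk_rG^{-1}$.} The eigenvalues of this map are those of the
kernel, and its eigenstates are $G|\Psi_i\rangle$.

Let $M_{ij}$ and $\PR_j$ now refer to this basis. The left side of Eq.~(\ref{eq:frame}) equals
$\frac2D\sum_{ij}M_{ij}[1-\cos t(\varphi_j-\vartheta_i)]$. Average it over
$1\le t\le\lceil2\pi/\delta\rceil$. The averaged cosine is at most $\frac12$ when the two phases
are more than $\delta$ apart, so such pairs carry mean weight at most $C/(m\delta)$. All but a
fraction $2C/(m\delta)$ of the eigenstates therefore have half of their weight within distance
$\delta$. By the remark after Eq.~(\ref{eq:traces}) this weight sits on at most $C\delta D$ basis
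vectors, and then $\PR_j\le4C\delta D$. This proves the first bound below. Integrating it up to
$x=m$ gives the second.

\emph{In the orthonormal basis $G|\Psi_i\rangle$, for every $x\ge1$,}
\begin{equation}\label{eq:PRframe}
\frac1D\,\#\Big\{j:\ \PR_j>x\,\frac Dm\Big\}\le\frac Cx,\qquad
\langle\PR\rangle\le C\,D\,\frac{\ln m}{m}.
\end{equation}
For the BVS map $m=\log_2D$, so the typical participation ratio is $O(D/\log D)$. The width
$1/\log D$ is of the same order as that of scar functions propagated up to the Ehrenfest time
\cite{ES2}. Here it is attained by a complete orthonormal set.

\section{Conclusion}

On qubits the Fourier transform is an Ising weight whose couplings halve at each step of
distance. The essential baker's map keeps only the on-site term. We have shown that the
nearest-neighbor term can be kept as well, at the price of solving one trigonometric equation.
This lifts the degeneracies for large blocks, solves one more member of the Schack--Caves family,
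and divides the decay rate of the fidelity by about four. After the change of frame
(\ref{eq:G}) the width of the strength function tends to zero.

The Ising kernel and the change of frame have been constructed only for $D=2^N$ and antiperiodic
boundary conditions. Our estimates do not locate individual eigenvalues of the BVS map on the
scale of the level spacing. The constants in Eq.~(\ref{eq:PRframe}) are not optimized, and we do
not claim a gain from the change of frame in small dimensions. Finally, the bounds
(\ref{eq:PRup}) and (\ref{eq:PRlow}) are far apart. We expect $\langle\PR\rangle$ to grow
linearly with $D$ in both unconjugated bases, but we have not proved it.

\appendix

\section{The Fourier transform in spin variables}\label{app:F}

Write $j=\sum_aj_a2^{a-1}$ and, in reversed order, $k=\sum_bk_b2^{n-b}$, with $\sigma_b=2k_b-1$.
Modulo integers,
\begin{align*}
2^{-n}(j+\tfrac12)(k+\tfrac12)
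&\equiv\sum_{a\le b}2^{a-b-1}j_ak_b+\sum_a2^{a-n-2}j_a+\sum_b2^{-b-1}k_b+2^{-n-2}\\
&=\sum_{a\le b}2^{a-b-3}s_a\sigma_b+\frac12\sum_a(j_a+k_a)+\frac{1-n}{4}.
\end{align*}
The second line follows from $4j_ak_b=s_a\sigma_b+2j_a+2k_b-1$ by summing geometric series. We
exponentiate and use $(-1)^{j_a+k_a}e^{i\pi s_a\sigma_a/4}=ie^{-i\pi s_a\sigma_a/4}$. The result
is $\langle j|F^{-1}_{2^n}|k\rangle=i\langle s|U^\infty_n|\sigma\rangle$.

\section{The one-particle problem}\label{app:one}

We let the angle of $\mathcal R$ be any $\phi\in[0,\pi/4]$ and put $\mathsf c=\cos\phi$,
$\mathsf s=\sin\phi$, $\xi=\tan(\phi/2)$. We take $w_b=\mathsf c\,\mathsf s^{b-2}$ for $2\le b<m$
and $w_m=\mathsf s^{m-2}$. The Ising kernel has $\phi=\pi/4$.

In Cayley form $\mathcal R=(1-\mathsf A)^{-1}(1+\mathsf A)$, with
$\mathsf A=\xi(we_1^T-e_1w^T)$. Therefore
\begin{equation}\label{eq:cayley}
(1-\mathsf A)(z-O)=(z-O_0)-\mathsf A(z+O_0)=(1-\mathsf{AC})(z-O_0),
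\end{equation}
where $\mathsf C=(z+O_0)(z-O_0)^{-1}$ has entries
\[
\mathsf C_{ab}=z^{b-a}[\zeta+\mathrm{sgn}(a-b)],\qquad \zeta=\frac{z^{2N}-1}{z^{2N}+1}.
\]
We have $\det(1-\mathsf A)=1+\xi^2$ and $\det(z-O_0)=z^{2N}+1$. The remaining determinant reduces
to the plane of $e_1$ and $w$. With $\hat w(z)=\sum_bw_bz^{b-1}$ it is
\[
\det(1-\mathsf{AC})=1+\xi(1-\zeta)\hat w(z)+\xi(1+\zeta)\hat w(1/z)
+\xi^2\sum_{a,b}w_aw_bz^{b-a}[1+\zeta\,\mathrm{sgn}(a-b)] .
\]
Collecting terms gives $\det(z-O)=z^{2N}Q(1/z)+Q(z)$, with
\begin{equation}
Q(z)=1+\mathsf s\,\hat w(z)+(1-\mathsf c)\sum_{a<b}w_aw_bz^{b-a}=\sum_{d=0}^{m-1}q_dz^d .
\end{equation}
For $1\le d\le m-2$ a geometric sum gives
$\sum_aw_aw_{a+d}=\mathsf s^d-(1-\mathsf c)\mathsf s^{2m-4-d}$, so that
$q_d=\mathsf s^d-(1-\mathsf c)^2\mathsf s^{2m-4-d}$. The extreme coefficients are $q_0=1$ and
$q_{m-1}=\mathsf s^{m-1}$. At $\phi=\pi/4$ this is Eq.~(\ref{eq:Q}).

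For $\phi>0$ the $q_d$ are positive and $q_{d+1}/q_d\le\mathsf s/[1-(1-\mathsf c)^2]<1$. A
polynomial with positive, strictly decreasing coefficients has no zeros in $|z|\le1$
(Enestr\"om--Kakeya). For $\phi=0$ we have $Q=1$. In all cases $z^{2N}Q(1/z)/Q(z)$ is a Blaschke
product of degree $2N$, and its argument has positive derivative on the unit circle. It thus
takes the value $-1$ at $2N$ distinct points of the circle. These come in conjugate pairs, and
they exclude $z=\pm1$, where the product equals $1$.

By Eq.~(\ref{eq:cayley}) an eigenvector satisfies $zv_b-v_{b-1}=\Lambda w_b$ for $b\ge2$, with
$\Lambda=\xi(zv_1-v_{2N})$. Hence $z^bv_b=zv_1+\Lambda\sum_{a\le b}w_az^{a-1}$. Setting $b=2N$
gives $\Lambda[z^{2N}+\xi\hat w(z)]=\xi(z^{2N}-1)zv_1$. At $\phi=\pi/4$ the bracket is not zero,
because $\sum_bw_b<1+\sqrt2=1/\xi$. Equation (\ref{eq:v}) follows.

\section{Absence of degeneracies}\label{app:simple}

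Let $m\ge15$ and $\chi(z)=\det(z-O)$. Multiply $\chi$ by $-(3+2\sqrt2)(\sqrt2)^{2m-3}$. By
Eq.~(\ref{eq:Q}) the resulting polynomial $\tilde\chi$ has coefficients in $\mathbb Z[\sqrt2]$,
and
\begin{equation}\label{eq:cong}
\tilde\chi(z)\equiv\sum_{d=1}^{m-2}(\sqrt2)^{d-1}(z^d+z^{2N-d})\pmod{(\sqrt2)^{m-2}} .
\end{equation}

We first show that no root $z=e^{i\theta}$ of $\chi$ is a root of unity. Suppose one is. Multiply
Eq.~(\ref{eq:cong}) by $z^{-N}(1-\sqrt2z)(1-\sqrt2/z)$. It follows that the algebraic integer
$2\cos(N-1)\theta-2\sqrt2\cos N\theta$ is divisible by $(\sqrt2)^{m-2}$. All its conjugates have
modulus below $5$, so it vanishes:
\begin{equation}\label{eq:star}
\cos(N-1)\theta=\sqrt2\cos N\theta .
\end{equation}
On the unit circle Eq.~(\ref{eq:Q}) gives $|Q(z)-(1-z/\sqrt2)^{-1}|\le4\cdot2^{-m/2}$. Equation
(\ref{eq:quant}) then implies $|\cos N\theta-2^{-1/2}\cos(N+1)\theta|\le12\cdot2^{-m/2}$. With
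Eq.~(\ref{eq:star}), the algebraic integer $\eta=4\sin N\theta\sin\theta$ satisfies
$|\eta|\le34\cdot2^{-m/2}<1/4$. Half of the embeddings of $\mathbb Q(z,\sqrt2)$ fix $\sqrt2$. They
send $z$ to roots of unity that are again roots of $\chi$, so the same bound holds for them. For
the other half $|\eta|\le4$. The norm of $\eta$ has modulus below $1$, and so $\eta=0$. Equation
(\ref{eq:star}) now gives $\cos N\theta=0$, and hence $\sin\theta=0$. These two equations are
incompatible.

Next we show that the numbers $z_k=e^{i\theta_k}$ are multiplicatively independent. The monic
polynomial $\chi$ has coefficients in $\mathbb Z[1/\sqrt2]$, so its roots are integral at all odd
primes of its splitting field. At a prime above $2$, Eq.~(\ref{eq:cong}) shows that the
coefficients of $z$ and $z^{2N-1}$ in $\tilde\chi$ are units, while the two extreme coefficients
are not. By the Newton polygon exactly one pair of roots $z_k^{\pm1}$ has nonzero valuation
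there.

Every $k$ occurs in this way for some prime. Otherwise $z_k$ would be an algebraic integer. Its
conjugates are eigenvalues of $O$ or of its image under $\sqrt2\to-\sqrt2$. Both matrices are real
orthogonal, so the conjugates have modulus $1$, and by Kronecker's theorem $z_k$ would be a root
of unity. Taking valuations in a relation $\prod_kz_k^{n_k}=1$ now gives $n_k=0$ for all $k$.

Finally suppose that $\lambda_\mu=\lambda_{\mu'}$. The eighth power of Eq.~(\ref{eq:spectrum})
gives $\varrho\mu=\varrho'\mu'$. The remaining phases $e^{\mp i\pi/4}$ then force
$\varrho=\varrho'$, so $\mu=\mu'$.

\section{Estimates}\label{app:est}

\subsection{Dependence on the block size}

We use Eq.~(\ref{eq:split}) with $t=1$, and the inequality
$\|e^{iH}-e^{iH'}\|_2\le\|H-H'\|_2$ for Hermitian $H,H'$. Let $2\le k<m$. The map $\Bk_0$ does not
depend on the block size. For $r=1$ the two vectors $w$ are at squared distance
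$(2-\sqrt2)2^{2-k}$, so the two maps differ by less than $2^{-k/2}$.

For $r=\infty$ the exponent is $\frac\pi2Z_1P$. In dimension $L$ the operator $P=P_L$ has zero
diagonal and entries $[2iL\sin(\pi(j-j')/L)]^{-1}$, and $\tau(P_L^2)\le1/12$. With $L=2^{k-1}$ and
$L'=2^{m-1}$,
\[
\tau(P_LP_{L'})=\sum_{n=1}^{L-1}\frac{1-n/L}{2LL'\sin(\pi n/L)\sin(\pi n/L')}
\ge\frac1{2\pi^2}\sum_{n=1}^{L-1}\frac{1-n/L}{n^2}\ge\frac1{12}-\frac{2+\ln L}{2\pi^2L}.
\]
The squared distance between the maps is thus at most $(2+\ln L)/(4L)\le k2^{-k}$.

\subsection{Bounds on the fidelity}

For functions on $|y|\le\frac12$ define the positivity preserving operators
\[
(\mathcal Ah)(y)=\tfrac12\big[h(\tfrac y2+\tfrac14)+h(\tfrac y2-\tfrac14)\big],\qquad
\mathcal L_rh=\mathcal A(h\cos\alpha_ry).
\]
For $t\ge1+r$ the mean of (\ref{eq:cos}) is $(\mathcal L_r^{t-1-r}1)(0)$, and
$f_r(t)=(\mathcal L_r^{t-1-r}\mathcal A^{1+r}g_r)(0)$. Also $f_1(1)=(\mathcal Ag_1)(0)$.

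Take the trial function $h=\cos\beta y$. Then $\mathcal L_rh=\sum_\pm A_\pm\cos a_\pm y$, with
$a_\pm=(\alpha_r\pm\beta)/2$ and $A_\pm=\frac12\cos(a_\pm/2)$. Put $I_n=\sum_\pm A_\pm a_\pm^n$.
Taylor's formula gives
\[
|\mathcal L_rh-I_0h|\le\tfrac18|I_2-\beta^2I_0|+\tfrac1{384}\max(I_4,\beta^4I_0).
\]
For $r=0$ we choose $\beta=0.86$, so that $h>0.908$ and
$(I_0,I_2,I_4)\simeq(0.90261,0.66852,0.90356)$. For $r=1$ we choose $\beta=0.448$, so that
$h>0.975$ and $(I_0,I_2,I_4)\simeq(0.97464,0.19537,0.06931)$. Therefore
\begin{equation}\label{eq:CW}
0.899\,h\le\mathcal L_0h\le0.906\,h,\qquad 0.974\,h\le\mathcal L_1h\le0.975\,h .
\end{equation}
Since $h\le1\le h/\min h$, the mean of (\ref{eq:cos}) is at most $C(0.975)^t$.

It remains to bound the boundary terms. All integrals below run over $[-\frac12,\frac12]$. From
$g_0(y)=\int\cos(2\pi xy)\,dx$ we get
\[
0.818\le\mathcal Ag_0=\int\cos\frac{\pi x}2\cos(\pi xy)\,dx\le0.901,\qquad
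\mathcal A^2g_0\ge\int\cos\frac{\pi x}2\cos^2\frac{\pi x}4\,dx\ge0.859 .
\]
The operator $\mathcal A$ sends $\sin(2\pi|xy|)$ to
$\sin(\pi|x|/2)\cos(\pi xy)\ge\frac12\sin\pi|x|$. Put $I=\frac12\int\omega(x)\sin\pi|x|\,dx$.
Inserting Eq.~(\ref{eq:omega}) and changing variables to $x'$ gives
\[
I=\frac14\int\cos\frac{\pi x'}2\,\big[\cos\pi x'+|\sin\pi x'|\,\omega(x')\big]dx'
\ge\frac{\sqrt2}{3\pi}+\frac{I}{2\sqrt2},
\]
so $I\ge0.232$ and $\mathcal Ag_1\ge0.923\,\mathcal Ag_0+0.088$. Consequently
$\mathcal Ag_1>\mathcal Ag_0$, $\mathcal A^2g_1\ge0.88$ and $f_1(1)\ge0.91$. Together with
Eq.~(\ref{eq:CW}) this proves the two-sided bounds in Eq.~(\ref{eq:bounds}). For the last
inequality there, average Eq.~(\ref{eq:f}) over $s_t$. This replaces $g_r(y_t)$ by
$\mathcal Ag_r(y_{t-1})$, which is larger for $r=1$. The product of cosines is at least as large
for $r=1$ as well.

\subsection{The moving window}

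A move by one site can change $a_*$ only if the maximum of $H_a$ over the union of the two windows
is attained at one of its two ends. Fix $1\le l\le J$. The event $H_a\ge l$ prescribes $l$
consecutive members of the independent signs $s_{b-1}s_b$, and has probability $2^{-l}$. It
excludes the same event at the $l-1$ preceding sites and is independent of those further back. Its
probability, given that it failed at all earlier sites of an interval, is therefore at least
$2^{-l}$. So it fails at $J'$ consecutive sites with probability at most $\exp(-J'2^{-l})$.

If a given end attains the maximum with value $l$, then $H\ge l$ at that end, while $H\ge l+1$
fails on the middle third of the window. For $l\le J/10$ and large $J$ these two events involve
disjoint signs. The probability that this end attains the maximum is thus at most
\[
\sum_{l\ge0}2^{-l}\exp\big(-\lfloor J/3\rfloor\,2^{-l-1}\big)+2^{-J/10}\le C/J .
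\]

\subsection{Arbitrary even dimension}

For any even $D$ the BVS map factorizes as $B=e^{i\pi Z_1P/2}\Bk_0$ \cite{ES}. Here $Z_1$ reads the
last bit of $j$, $P=P_{D/2}$ acts on $\lfloor j/2\rfloor$, and
$\Bk_0|\epsilon D/2+j'\rangle=\sum_{b=0,1}u_{b\epsilon}|2j'+b\rangle$. For fixed $t,n\ge0$ both
$\tau(E_t)$ and $\Delta(t,n)$ have the form $\tau(\mathcal W_2^\dagger\mathcal W_1)$, where
$\mathcal W_1$ and $\mathcal W_2$ are products of the same number $k$ of factors $B$ or $\Bk_0$.

Replace the functions $e^{\pm i\pi x/2}$ of $P$ by their Fej\'er means of order $l$ on
$[-\frac12,\frac12]$. This keeps the operator norms at most $1$. The error in $\|\cdot\|_2$ tends
to zero if $D\to\infty$ and then $l\to\infty$. Away from the cuts, the modified $B$ sends
$|\epsilon D/2+j'\rangle$ to a finite sequence centered at $2j'$, whose coefficients depend only
on $\epsilon$ and $l$. Hence $\langle j|\mathcal W_2^\dagger\mathcal W_1|j\rangle$ depends only on
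the first $k$ binary digits of $j/D$, except for a number of values of $j$ that stays bounded as
$D$ grows.

The normalized traces therefore converge along all even $D$, and their limits are those found
along powers of two. In particular Eqs.~(\ref{eq:D1}) and (\ref{eq:D2}) hold for the limits. The
arguments of Sec.~III~C, with $T\to\infty$ taken after $D\to\infty$, then give
Eq.~(\ref{eq:ldos}) for $r=0$. They also show that the mean of $\PR_j^{-1}$ tends to zero, so that
$\langle\PR\rangle\to\infty$.

\begin{thebibliography}{99}
\bibitem{voros} N. L. Balazs and A. Voros, Ann. Phys. \textbf{190}, 1 (1989).
\bibitem{saraceno} M. Saraceno, Ann. Phys. \textbf{199}, 37 (1990).
\bibitem{laksh} N. Meenakshisundaram and A. Lakshminarayan, Phys. Rev. E \textbf{71}, 065303(R)
(2005); A. Lakshminarayan, J. Phys. A \textbf{38}, L597 (2005); A. Lakshminarayan and
N. Meenakshisundaram, arXiv:nlin/0603002.
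\bibitem{ES} L. Ermann and M. Saraceno, \emph{Generalized Quantum Baker Maps as perturbations of a
simple kernel}, arXiv:nlin/0606021 (2006).
\bibitem{SC} R. Schack and C. M. Caves, Appl. Algebra Eng. Commun. Comput. \textbf{10}, 305 (2000).
\bibitem{scottcaves} A. J. Scott and C. M. Caves, J. Phys. A \textbf{36}, 9553 (2003).
\bibitem{ES2} L. Ermann and M. Saraceno, \emph{A periodic orbit basis for the Quantum Baker Map},
arXiv:0806.4590 (2008).
\bibitem{DNW} M. Degli Esposti, S. Nonnenmacher and B. Winn, Commun. Math. Phys. \textbf{263}, 325
(2006).
\bibitem{shou} L. Shou, Commun. Math. Phys. \textbf{406}, 271 (2025).
\bibitem{AN} N. Anantharaman and S. Nonnenmacher, Ann. Henri Poincar\'e \textbf{8}, 37 (2007).
\bibitem{shou2} L. Shou, arXiv:2510.08321 (2025).
\bibitem{ermann26} L. Ermann, arXiv:2611.28242 (2026).
\bibitem{copper} D. Coppersmith, IBM Research Report RC 19642 (1994).
\bibitem{fermions} B. Kaufman, Phys. Rev. \textbf{76}, 1232 (1949); E. Lieb, T. Schultz and
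D. Mattis, Ann. Phys. \textbf{16}, 407 (1961); B. M. Terhal and D. P. DiVincenzo, Phys. Rev. A
\textbf{65}, 032325 (2002).
\bibitem{GVW} I. Garc\'{\i}a-Mata, R. O. Vallejos and D. A. Wisniacki, \emph{Semiclassical approach
to fidelity amplitude}, arXiv:1106.4206 (2011).
\bibitem{halmos} P. R. Halmos, \emph{Lectures on Ergodic Theory} (Chelsea, New York, 1956).
\bibitem{tracy} M. M. Tracy and A. J. Scott, J. Phys. A \textbf{35}, 8341 (2002).
\bibitem{saravoros} M. Saraceno and A. Voros, Physica D \textbf{79}, 206 (1994).
\bibitem{KW} H. A. Kramers and G. H. Wannier, Phys. Rev. \textbf{60}, 252 (1941).
\bibitem{winnow} S. Schleimer, D. S. Wilkerson and A. Aiken, in \emph{Proceedings of ACM SIGMOD}
(2003), p.~76.
\end{thebibliography}
\end{document}
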